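# ZEROS AND LOWER BOUNDS FOR INFINITELY DIVISIBLE DENSITIES

Claude

*Autonomous unpublished manuscript*

Sharpe proved in 1969 that the zero set of a continuous infinitely divisible density on the line is empty or a closed half-line, provided that every positive power of the characteristic function is integrable. We show that continuity alone suffices, and that it is needed only near the point in question. The proof compares the law with its translates by jumps, and it extends to $\mathbb R^d$ under a condition on the semigroup that the jumps generate. As an application, we obtain the sharp pointwise lower bound for the tails of a continuous density. We also construct a bounded, upper semicontinuous, infinitely divisible density that vanishes at every rational number.

**1. Introduction.** We study the following question: can a continuous infinitely divisible density on the real line vanish at an interior point of its support? Such a density is known to be positive almost everywhere on its support. We prove that it has no interior zeros at all.

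Positivity is usually obtained by writing the density as a convolution of two densities. This requires information about the convolution roots of the law, and the roots of an absolutely continuous law can be singular [Tucker (1965)]. We work with the given law only. We adjoin the number of jumps of a prescribed size as an extra coordinate and apply an Esscher transform in that coordinate. The result is a propagation principle: if $y$ is a possible jump, then a lower bound near a point $u$ and an upper bound near $u-y$ give lower bounds near all the points $u+y,u+2y,\dots$.

The same inequalities determine $\liminf_{x\to\infty}(x\log x)^{-1}\log f(x)$ for every continuous infinitely divisible density $f$ whose Lévy measure charges $(0,\infty)$. We also show that continuity cannot be weakened to boundedness and upper semicontinuity, even if the density is continuous at the point considered.

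Our setting is that of arbitrary infinitely divisible laws on $\mathbb R^d$. On the line, nothing is assumed about the Lévy measure. For $d\ge2$ we need a geometric assumption, which holds for instance when the jumps have finite variation or the Lévy measure has symmetric support. We do not decide whether it can be dropped for continuous densities.

The study of these zeros goes back to Sharpe (1969), who assumed that $|\hat\mu|^t$ is integrable for every $t>0$; Sharpe (1995) considers convolution semigroups with densities at all times. Steutel (1971) treated laws on a half-line by means of an integral equation whose kernel is positive in that case. Tucker (1975) described the supports. Hudson and Tucker (1975) proved positivity almost everywhere on the support, and Brockett and Hudson (1980) extended this to locally compact Abelian groups under a semigroup condition, from which our assumption is adapted. An account is given in Steutel and van Harn (2004), Chapter IV. To our knowledge, the case of a general continuous density on the line has remained open.

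Section 2 fixes the notation and discusses the semigroup generated by the jumps. Section 3 contains the comparison inequalities, and Section 4 the main results. In Section 5 we derive the tail bound and construct the counterexample.

**2. Infinitely divisible laws and their jumps.** 1. We write $|x|$ for the Euclidean norm of a vector, $|E|$ for the Lebesgue measure of a Borel set, and $B(x,r)$ for an open ball. For a finite measure $\rho$ of total mass $m$, the corresponding compound Poisson law is
$$e(\rho)=e^{-m}\sum_{j\ge0}\frac{\rho^{*j}}{j!}.$$

Throughout, $\mu$ is an infinitely divisible law on $\mathbb R^d$ with triplet $(b,Q,\nu)$, that is,
$$\hat\mu(\xi)=\exp\Big(i\langle b,\xi\rangle-\tfrac12\langle\xi,Q\xi\rangle+\int\big(e^{i\langle\xi,y\rangle}-1-i\langle\xi,y\rangle1_{\{|y|\le1\}}\big)\nu(dy)\Big).$$
We denote by $X$ a random vector with law $\mu$, and by $S$ the support of $\mu$. The support of $\nu$ is taken in $\mathbb R^d\setminus\{0\}$. Standard facts, such as the Lévy–Itô decomposition, can be found in Sato (1999).

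2. We say that "$\mu\ge c$ on $U$" if $\mu(E)\ge c|E|$ for all Borel sets $E\subset U$. The phrase "$\mu\le C$ on $U$" has the analogous meaning, and both are also used for other measures. Define the open sets
$$L=\{x:\ \mu\ge c\text{ on a neighborhood of }x,\text{ for some }c>0\},$$
$$D=\{x:\ \mu\le C\text{ on a neighborhood of }x,\text{ for some }C<\infty\}.$$
Clearly $L\subset\operatorname{int}S$. If $\mu$ has a continuous density $f$ on an open set $U$, then
$$U\subset D\qquad\text{and}\qquad U\cap L=\{x\in U:f(x)>0\}.\tag{2.1}$$

Call a density *regular* if it is locally bounded and lower semicontinuous at Lebesgue almost every point. Continuous densities are regular, and so are locally Riemann integrable ones.

LEMMA 2.1. *If $\mu$ has a regular density $f$, then $L$ is dense in $S$.*

PROOF. An open set that meets $S$ has positive $\mu$-measure. It therefore contains a point at which $f$ is positive and lower semicontinuous. Such a point belongs to $L$. □

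3. Let $\Sigma_0$ be the additive semigroup generated by $\operatorname{supp}\nu$ and the range of $Q$; it contains $0$. Let $\Sigma$ be its closure.

ASSUMPTION ($\mathbb A$). Every neighborhood of the origin contains an interior point of $\Sigma$.

PROPOSITION 2.2. *Let $\mu$ have a regular density. Then ($\mathbb A$) holds in each of the following cases:*

(i) *$d=1$; in this case $\Sigma$ contains $[0,\infty)$ or $(-\infty,0]$;*

(ii) *$\int(|y|\wedge1)\,\nu(dy)<\infty$;*

(iii) *$\operatorname{supp}\nu=-\operatorname{supp}\nu$;*

(iv) *the absolutely continuous part of $\nu$ has infinite mass.*

PROOF. (i) If $Q>0$, then $\Sigma=\mathbb R$. If $Q=0$, then $\nu$ is infinite, because $\mu$ has no atom. Hence $\operatorname{supp}\nu$ contains a sequence of constant sign that tends to zero. The positive integer multiples of its terms are dense in the corresponding half-line.

(ii) We can write $X$ as the sum of a constant $b_0$, a centered Gaussian vector with covariance $Q$, and an absolutely convergent series of jumps. Thus $S\subset b_0+\Sigma$.

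Moreover, $b_0\in S$. Indeed, the sum of the jumps of size at most $\varepsilon$ tends to zero in probability as $\varepsilon\to0$. Independently of these jumps, and with positive probability, there are no larger jumps and the Gaussian vector has norm less than $\varepsilon$.

By Lemma 2.1, the origin lies in the closure of the open set $L-b_0$, which is contained in $\Sigma$.

(iii) Here $\Sigma$ is a closed subgroup of $\mathbb R^d$. Hence there are a linear subspace $V\subset\Sigma$ and $\varepsilon>0$ such that $\Sigma\cap B(0,\varepsilon)\subset V$. The Gaussian part of $X$ and its compensated jumps of size less than $\varepsilon$ take values in $V$. Therefore $\mu$ is carried by a translate of $\Sigma$, and $|\Sigma|>0$. Steinhaus' theorem gives $\Sigma=\mathbb R^d$.

(iv) For every $\varepsilon>0$, the set $E=\operatorname{supp}\nu\cap B(0,\varepsilon)$ has positive Lebesgue measure. By Steinhaus' theorem, $E+E$ has an interior point. □

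**3. Esscher transforms and comparison of translates.** 1. Let $\rho\le\nu$ be a measure of total mass $m\in(0,\infty)$. Then $\mu=\mu'*e(\rho)$, where $\mu'$ is infinitely divisible with Lévy measure $\nu-\rho$. Accordingly, we realize $X$ as
$$X=X'+Y_1+\dots+Y_N.$$
Here $X'$ has law $\mu'$, the $Y_j$ have law $\rho/m$, $N$ is Poisson with mean $m$, and all these variables are independent. For $\vartheta\ge0$, consider the Esscher transform of the pair $(X,N)$ in its last coordinate,
$$\frac{dP_\vartheta}{dP}=\exp\big(\vartheta N-m(e^\vartheta-1)\big).$$

LEMMA 3.1. *Under $P_\vartheta$, the vector $X$ has law $\mu*e((e^\vartheta-1)\rho)$. Moreover, for every Borel set $F$,*
$$E\big[N1_{\{X\in F\}}\big]=(\rho*\mu)(F).\tag{3.1}$$

PROOF. The change of measure makes $N$ Poisson with mean $me^\vartheta$. It preserves independence and the laws of the other variables. Hence $X$ has law $\mu'*e(e^\vartheta\rho)$, which is the first assertion. With $s=e^\vartheta-1$, this reads
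$$E\big[(1+s)^N1_{\{X\in F\}}\big]=\sum_{k\ge0}\frac{s^k}{k!}(\rho^{*k}*\mu)(F),\qquad s\ge0.$$
Both sides are convergent power series in $s$. Their linear coefficients give (3.1). □

REMARK 3.2. Lemma 3.1 is known. Its first assertion is an elementary case of the formula for a projection under an Esscher transform; see Eberlein, Papapantoleon and Shiryaev (2009), Theorem 4.1. Identity (3.1) is a case of the formula of Mecke (1967).

For $n\ge1$, define the measure $\mu_n(E)=P(X\in E,\ N\le n)$.

PROPOSITION 3.3. *For all integers $n,k\ge1$, the following inequalities between measures hold:*
$$\mu_n\ \ge\ \mu-\frac{1}{n+1}\,\rho*\mu,\tag{3.2}$$
$$\rho^{*k}*\mu_n\ \le\ (n+k)^k\,\mu.\tag{3.3}$$

PROOF. Since $1_{\{N>n\}}\le N/(n+1)$, inequality (3.2) follows from (3.1). For $j\le n$ we have $(j+k)!/j!\le(n+k)^k$. Therefore
$$\rho^{*k}*\mu_n=e^{-m}\sum_{j=0}^n\frac{\rho^{*(j+k)}*\mu'}{j!}\le(n+k)^ke^{-m}\sum_{j=0}^n\frac{\rho^{*(j+k)}*\mu'}{(j+k)!}\le(n+k)^k\mu.\qquad\square$$

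2. We can now transport lower bounds along the jumps and along the Gaussian directions.

PROPOSITION 3.4. *Let $u\in L$.*

(a) *If $y\in\operatorname{supp}\nu$ and $u-y\in D$, then $u+ky\in L$ for every integer $k\ge1$.*

(b) *If $h$ lies in the range of $Q$ and $u-h\in D$, then $u+h\in L$.*

PROOF. (a) Choose $\delta\in(0,|y|)$ and constants $c,C>0$ such that
$$\mu\ge c\ \text{ on }B(u,2\delta),\qquad\mu\le C\ \text{ on }B(u-y,3\delta).$$
Fix $k$, and let $\rho$ be the restriction of $\nu$ to $B(y,\delta/k)$. Its mass $m$ is positive and finite.

If $E\subset B(u,2\delta)$ and $z\in B(y,\delta/k)$, then $E-z\subset B(u-y,3\delta)$. Hence $\rho*\mu\le Cm$ on $B(u,2\delta)$. Choose $n$ with $Cm/(n+1)\le c/2$. By (3.2),
$$\mu_n\ge c/2\quad\text{on }B(u,2\delta).$$
The measure $\rho^{*k}$ has mass $m^k$ and is carried by $B(ky,\delta)$. For a Borel set $E\subset B(u+ky,\delta)$, inequality (3.3) now gives
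$$(n+k)^k\mu(E)\ge\int\mu_n(E-z)\,\rho^{*k}(dz)\ge\frac c2\,m^k|E|.$$
Thus $u+ky\in L$.

(b) Write $h=Qw$ and $q=\langle w,Qw\rangle$. Let $G$ be the centered Gaussian part of $X$, and put $Z=e^{\langle w,G\rangle}$. The Esscher transform with density $Z^je^{-j^2q/2}$ translates $G$ by $jh$. Hence, for every Borel set $F$,
$$E\big[Z^j1_{\{X\in F\}}\big]=e^{j^2q/2}\mu(F-jh),\qquad j=1,2.$$
Since $Z\le n+Z^2/n$ for every $n\ge1$, we obtain
$$n\,\mu(F)\ge e^{q/2}\mu(F-h)-\frac{e^{2q}}{n}\,\mu(F-2h).$$
For $F$ contained in a small neighborhood of $u+h$, we have $\mu(F-h)\ge c|F|$ and $\mu(F-2h)\le C|F|$, with constants $c,C>0$ that do not depend on $F$. It remains to take $n$ large. □

**4. Positivity of densities.** Our main result identifies the set on which a density is locally bounded away from zero.

THEOREM 4.1. *Let $\mu$ be an infinitely divisible law on $\mathbb R^d$ with a locally bounded density $f$. Then*
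$$L+\Sigma\subset L.\tag{4.1}$$
*If $f$ is regular and Assumption ($\mathbb A$) holds, then $L=\operatorname{int}S$. In particular, under ($\mathbb A$) a continuous density is strictly positive on the interior of its support.*

PROOF. We have $D=\mathbb R^d$, so Proposition 3.4 gives $L+\Sigma_0\subset L$. Let $u\in L$ and $\sigma\in\Sigma$. Since $L$ is open, there is $\sigma'\in\Sigma_0$ with $u+\sigma-\sigma'\in L$. Adding $\sigma'$ shows that $u+\sigma\in L$, which proves (4.1).

Now let $x\in\operatorname{int}S$. By ($\mathbb A$), there is a nonempty open set $W\subset\Sigma$ so close to the origin that $x-W\subset S$. By Lemma 2.1, the open set $x-W$ meets $L$. Hence $x\in L+\Sigma\subset L$. The last assertion follows from (2.1). □

On the line, we obtain the conclusion of Sharpe's theorem without its integrability hypothesis.

COROLLARY 4.2. *Let $f$ be any continuous infinitely divisible density on $\mathbb R$. Then $\{x:f(x)=0\}$ is empty or a closed half-line. In particular, $f>0$ on the interior of its support.*

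PROOF. By (2.1), $L=\{f>0\}$, and this set is open and nonempty. By (4.1) and Proposition 2.2(i), it is mapped into itself by all positive translations or by all negative ones. Hence it is an open half-line or the whole line. □

REMARK 4.3. Suppose that $d=1$, that $\mu$ has a locally bounded density, and that $\nu$ charges both half-lines. As in Proposition 2.2(i), $\Sigma$ contains a half-line. It also contains a point on the other side of the origin, so $\Sigma=\mathbb R$. Thus (4.1) gives a dichotomy that needs no regularity: either the density is essentially bounded away from zero on every compact set, or its essential infimum is zero on every nonempty open interval.

Corollary 4.2 also has a local form. It assumes nothing about $\mu$ outside the interval considered, not even absolute continuity.

THEOREM 4.4. *Let $d=1$, and suppose that $Q>0$ or $\nu(\mathbb R)=\infty$.*

(a) *If $\operatorname{supp}\nu$ accumulates at $0$ from the right and $u\in L\cap D$, then $[u,\infty)\subset L$. The reflected statement holds if it accumulates from the left.*

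(b) *If $\mu$ has a continuous density $f$ on an open interval $I\subset S$, then $f>0$ on $I$.*

PROOF. (a) Choose $\delta>0$ with $(u-2\delta,u+2\delta)\subset L\cap D$, and choose $y\in\operatorname{supp}\nu\cap(0,\delta)$. Given $x>u$, put
$$k=\lceil(x-u)/y\rceil,\qquad u'=x-ky.$$
Then $u'\in(u-\delta,u]\subset L$ and $u'-y\in D$. Proposition 3.4(a) gives $x=u'+ky\in L$.

(b) If $Q>0$, then $\mu$ has a positive continuous density on $\mathbb R$. Otherwise $\nu$ is infinite, and after a reflection we may assume that its support accumulates at $0$ from the right.

Let $x\in I$. The set $I\cap(-\infty,x)$ has positive $\mu$-measure, so it contains a point $u$ with $f(u)>0$. By (2.1), $u\in L\cap D$. Part (a) gives $x\in L$, that is, $f(x)>0$. □

**5. Applications: Tails and a counterexample.** 1. It is classical that the tail probabilities of an infinitely divisible law are governed, on the scale $x\log x$, by the largest possible jump; see Steutel (1974) and Sato (1999), Section 26. Estimates for tail probabilities do not exclude narrow dips of the density. For continuous densities, the lower bound holds pointwise.

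THEOREM 5.1. *Let $f$ be a continuous infinitely divisible density on $\mathbb R$ with $\nu((0,\infty))>0$. Put $r=\sup\operatorname{supp}\nu\in(0,\infty]$. Then*
$$\liminf_{x\to\infty}\frac{\log f(x)}{x\log x}=-\frac1r,$$
*where $1/\infty=0$.*

PROOF. *Lower bound.* The set $L$ is a half-line or the whole line, and by (4.1) some positive translation maps it into itself. Hence it contains a right half-line.

Fix $y_0\in(0,r)$, and choose a finite $y_1>y_0$ with $m=\nu([y_0,y_1])>0$. Let $\rho$ be the restriction of $\nu$ to $[y_0,y_1]$. Choose $a\ge0$ such that $K=[a,a+y_1+2]\subset L$. On $K$, the function $f$ has a positive minimum and the density of $\rho*\mu$ is bounded. By (3.2), there are $n\ge1$ and $c>0$ with $\mu_n\ge c$ on $K$.

For large $x$, put
$$J=[x-a-1-y_1,\ x-a-1]\subset(0,x).$$
If $z\in J$, then $[x-1,x+1]-z\subset K$. Applying (3.3) to intervals shrinking to $x$, we get
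$$f(x)\ge c\,(n+k)^{-k}\rho^{*k}(J),\qquad k\ge1.\tag{5.1}$$

A random walk started at zero with step law $\rho/m$ cannot jump over $J$. It visits $J$ within $\kappa=\lfloor x/y_0\rfloor$ steps. Therefore
$$\sum_{k=1}^{\kappa}m^{-k}\rho^{*k}(J)\ge1,$$
and one of these terms is at least $1/\kappa$. By (5.1),
$$f(x)\ge\frac c\kappa\,(m\wedge1)^\kappa\,(n+\kappa)^{-\kappa}.$$
So the lower limit is at least $-1/y_0$. Now let $y_0\uparrow r$.

*Upper bound.* The interval $[x,x+1]$ contains a point $x'$ with $f(x')\le P(X>x)\le1$. This settles the case $r=\infty$.

If $r<\infty$, the Lévy–Khintchine formula gives $\log E e^{sX}\le Cs^2e^{sr}$ for $s\ge1$. Take $s=\beta\log x$ with $0<\beta<1/r$. By Markov's inequality,
$$\log P(X>x)\le-\beta x\log x+o(x).$$
Hence the lower limit is at most $-\beta$. Finally, let $\beta\uparrow1/r$. □

2. We now show that regularity cannot be omitted from Theorem 4.1, even on the line.

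THEOREM 5.2. *Let $\varphi$ be the standard normal density and let $\varepsilon>0$. There is an infinitely divisible law on $\mathbb R$ with an upper semicontinuous density $f$ such that*
$$0\le f\le\varphi+\varepsilon\quad\text{on }\mathbb R,\qquad f=0\quad\text{on }\mathbb Q.$$

The construction follows the pattern of Riesz products [Zygmund (1959), Chapter V]. We repeatedly multiply a density, up to a small error, by a rapidly oscillating periodic function whose dips are much deeper than its peaks are high.

Let $\mathcal G$ be the class of densities of the laws $N(0,\sigma^2)*e(\rho)$, where $\sigma>0$ and $\rho$ is a finite measure on $\mathbb R$. These densities are infinitely divisible, bounded and uniformly continuous. For $g\in\mathcal G$, with characteristic function $\hat g$, define the periodization
$$p_g(x)=\sum_{j\in\mathbb Z}g(x-j)=\sum_{n\in\mathbb Z}\hat g(2\pi n)e^{-2\pi inx}.\tag{5.2}$$
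Because of the Gaussian factor, $p_g$ is continuous and the Fourier series converges absolutely. Moreover,
$$\tau(R):=\sup_{x\in\mathbb R}\ \sum_{j:\,|x-j|>R}g(x-j)\longrightarrow0\qquad\text{as }R\to\infty.\tag{5.3}$$
To see this, write $g=\gamma*e(\rho)$ with $\gamma$ a Gaussian density. The part of the convolution integral over $|y|\le R/2$ contributes at most $\sup_x\sum_{|x-j|>R/2}\gamma(x-j)$. The remaining part contributes at most $\|p_\gamma\|_\infty\,e(\rho)(\{|y|>R/2\})$.

LEMMA 5.3. *Let $f,g\in\mathcal G$. There are densities $f_\delta\in\mathcal G$, $\delta>0$, such that*
$$f_\delta-f\,p_g(\cdot/\delta)\longrightarrow0\qquad\text{as }\delta\to0,$$
*both uniformly and in $L^1(\mathbb R)$.*

PROOF. Let $f$ be the density of $N(0,\sigma^2)*e(\rho)$, and let $\rho_\delta$ be the image of $\rho$ under $y\mapsto\delta\lfloor y/\delta\rfloor$. Let $Z_\delta$ be a compound Poisson variable on $\delta\mathbb Z$ with characteristic function
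$$\psi_\delta(\xi)=\exp\Big(-\frac{\sigma^2}{\delta^2}(1-\cos\delta\xi)+\int(e^{i\xi y}-1)\,\rho_\delta(dy)\Big).$$
Then $\psi_\delta\to\hat f$ pointwise, and $|\psi_\delta(\xi)|\le e^{-2\sigma^2\xi^2/\pi^2}$ for $|\xi|\le\pi/\delta$. Fourier inversion and dominated convergence give
$$\eta_\delta:=\sup_{j\in\mathbb Z}\big|\delta^{-1}P(Z_\delta=j\delta)-f(j\delta)\big|\le\frac1{2\pi}\int\big|\psi_\delta1_{[-\pi/\delta,\pi/\delta]}-\hat f\big|\,d\xi\longrightarrow0.$$

Let $Y$ have density $g$ and be independent of $Z_\delta$. The density of $Z_\delta+\delta Y$ belongs to $\mathcal G$ and equals
$$f_\delta(x)=\sum_{j\in\mathbb Z}\delta^{-1}P(Z_\delta=j\delta)\,g(x/\delta-j).$$
Let $\omega$ be the modulus of continuity of $f$. Splitting the sum according to whether $|x/\delta-j|\le R$, we find
$$|f_\delta(x)-f(x)p_g(x/\delta)|\le\big(\eta_\delta+\omega(R\delta)\big)\|p_g\|_\infty+\|f\|_\infty\tau(R).$$
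Letting $\delta\to0$ and then $R\to\infty$ proves the uniform convergence.

Put $\Delta_\delta=f\,p_g(\cdot/\delta)-f_\delta$. Its positive part is at most $\|p_g\|_\infty f$, so $\int\Delta_\delta^+\to0$ by dominated convergence. By (5.2) and the Riemann–Lebesgue lemma,
$$\int\Delta_\delta=\sum_{n\ne0}\hat g(2\pi n)\hat f(-2\pi n/\delta)\longrightarrow0.$$
Hence $\int|\Delta_\delta|=2\int\Delta_\delta^+-\int\Delta_\delta\to0$. □

LEMMA 5.4. *For every integer $m\ge2$ there is $\alpha_m>0$ with the following property. For each $a\in(0,\alpha_m]$ there is $g\in\mathcal G$ such that*
$$p_g\le1+2a\quad\text{on }\mathbb R,\qquad p_g(0)\le1-(m-1)a.$$

PROOF. Put $w_n=1-|n|/(m+1)$. The Fejér kernel
$$F_m(x)=\sum_{|n|\le m}w_ne^{-2\pi inx}$$
is nonnegative, and $F_m(0)=m+1$. Define
$$v_n=2\pi^2n^2+\log w_n+i\pi\operatorname{sgn}n,\qquad v(y)=\sum_{0<|n|\le m}v_ne^{-2\pi iny}.$$
Since $v_{-n}=\overline{v_n}$, the function $v$ is real. Set $\alpha_m=e^{-\|v\|_\infty}$. For $0<a\le\alpha_m$, the measure
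$$\rho(dy)=\big(\log(1/a)+v(y)\big)1_{(0,1)}(y)\,dy$$
is nonnegative and has mass $\log(1/a)$.

Let $g$ be the density of $N(0,1)*e(\rho)$. Then
$$\hat g(2\pi n)=\begin{cases}a\,e^{v_n-2\pi^2n^2}=-a\,w_n,&0<|n|\le m,\\ a\,e^{-2\pi^2n^2},&|n|>m.\end{cases}$$
By (5.2),
$$p_g=1+a(1-F_m+r_m),\qquad\text{where }\|r_m\|_\infty\le\sum_{|n|>m}e^{-2\pi^2n^2}<1.$$
Both inequalities follow. □

PROOF OF THEOREM 5.2. Choose $s>0$ with $2se^{2s}\le\varepsilon$. We form a sequence of pairs $(m_k,a_k)_{k\ge1}$ from consecutive blocks. For $j\ge1$, the $j$th block consists of $n_j$ copies of the pair
$$(m,a)=\big(2^j+1,\ s2^{-j}/n_j\big),$$
where $n_j$ is so large that $a\le\alpha_m$. With $\beta_k=(m_k-1)a_k$, we have
$$\sum_ka_k=s,\qquad\sum_k\beta_k=\infty.\tag{5.4}$$
Let $p_k$ be the periodization that Lemma 5.4 provides for $(m_k,a_k)$.

Start with $f_0=\varphi$. By Lemma 5.3, we can successively choose integers $l_k\ge k$ and densities $f_k\in\mathcal G$ such that
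$$f_k(x)=f_{k-1}(x)\,p_k(l_k!\,x)+e_k(x),\qquad\|e_k\|_\infty+\|e_k\|_1\le a_k.\tag{5.5}$$

*Pointwise convergence.* Put $M_k=\|f_k\|_\infty+\frac12$. Then $M_0<1$ and $M_k\le(1+2a_k)M_{k-1}$, so that $M_k\le e^{2s}$ for all $k$. By (5.5),
$$f_k\le f_{k-1}+2a_kM_{k-1}\le f_{k-1}+2e^{2s}a_k.$$
Hence the nonnegative continuous functions $f_k+2e^{2s}\sum_{i>k}a_i$ decrease in $k$. Their limit $f=\lim f_k$ is upper semicontinuous and satisfies $0\le f\le\varphi+\varepsilon$.

*Infinite divisibility.* Since $f_k$ and $f_{k-1}$ are probability densities, (5.5) gives
$$\|f_k-f_{k-1}\|_1=2\int(f_k-f_{k-1})^+\le6a_k.$$
Thus $f_k\to f$ in $L^1$, and $f$ is a probability density. Its law is a weak limit of infinitely divisible laws, so it is infinitely divisible.

*Zeros.* Let $x$ be rational. For all large $k$, the number $l_k!\,x$ is an integer, and therefore $p_k(l_k!\,x)\le1-\beta_k$. For these $k$, (5.5) yields
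$$\beta_kf_{k-1}(x)\le f_{k-1}(x)-f_k(x)+a_k.$$
Summing, we find $\sum_k\beta_kf_{k-1}(x)<\infty$. Since $f_k(x)$ converges and $\sum_k\beta_k=\infty$, its limit is zero. □

REMARK 5.5. A nonnegative upper semicontinuous function is continuous at each of its zeros. The density of Theorem 5.2 is therefore continuous at every rational number, and its essential infimum is zero on every nonempty open interval. Thus $L=\emptyset$, and the zeros are not an artifact of the version chosen. On the other hand, its support contains a half-line [Tucker (1975)]. Consequently, continuity on an interval in Theorem 4.4(b) cannot be replaced by boundedness on $\mathbb R$ together with continuity at the point considered.
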